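\documentclass[12pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\p}{\bar p}
\newcommand{\q}{\bar q}
\newcommand{\tp}{\bar t}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\newcommand{\prg}[1]{\par\bigskip\refstepcounter{subsection}\noindent{\bf\thesubsection\ #1}\ }
\newcommand{\step}[2]{\par\medskip\noindent{\em\underline{#1 Step}: #2}\ }

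\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\Large\bf De Rham intersection cohomology without unfoldings.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $X$ be a stratified pseudomanifold with smooth regular part, and let $\p$ be any perversity. We define a complex $\Omega^*_{\p}(X)$ of differential forms on the regular part by bounding the dimension of the sets where their supports meet the singular strata. We prove that integration gives an isomorphism
$$H^*\big(\Omega_{\p}(X)\big)\cong\Hom\big(\IH^{\tp-\p}_*(X),\R\big)$$
with the dual of tame intersection homology. The complex depends only on $X$ and $\p$, and $X$ need not be unfoldable. We also prove that every such $X$ carries complexes of forms which satisfy the same theorem and are closed under the wedge product, and that complexes closed under the wedge product cannot be chosen naturally.
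\end{abstract}

A stratified pseudomanifold $X$ is a space which looks locally like the product of a Euclidean space and a cone. Its regular part $M=X-\Sigma$ is a dense open manifold. A general perversity $\p$ is an arbitrary integer valued function on the singular strata, and the top perversity is $\tp(S)=\codim S-2$. A de Rham theorem for $X$ consists in selecting, for each $\p$, a complex of differential forms on $M$ which is dual to the intersection homology of Goresky and MacPherson \cite{GM1,GM2}.

The selection has been made in several ways: with Thom--Mather tubes \cite{Bry}, with a conical metric \cite{Ch,Be}, with a triangulation \cite{BGM}, or with an unfolding \cite{BHS}. The theorem for all general perversities is due to Saralegi-Aranguren \cite[Theorem 3.2.2]{S}. If $X$ is endowed with an unfolding, integration of the liftable forms of perversity $\p$ induces an isomorphism from their cohomology onto
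\begin{equation}\label{DR}
\Hom\big(\IH^{\tp-\p}_*(X),\R\big).
\end{equation}
Here $\IH_*^{\tp-\p}(X)$ is the relative group written $\IH_*^{\tp-\p}(X,X_{\p})$ in \cite{S}, now called tame or non-GM intersection homology. Friedman and McClure \cite[Theorem 5.2]{FM} later proved, for oriented unfoldable $X$, that this isomorphism takes wedge products to cup products.

As the introduction of \cite{S} points out, each of these complexes requires an extra datum. The complex depends on that datum, and the datum may fail to exist (cf.\ \cite[Theorem 8.1]{HTWW} and Example \ref{K3}). There are multiplicative models of intersection cohomology which need no such datum \cite{CST2,CC}, but they do not consist of forms on $M$.

\bigskip

In this work we remove the extra datum. For a $k$-form $\omega$ on $M$, let $|\omega|$ be the closure in $X$ of its support. We ask that
\begin{equation}\label{intro}
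\dim\big(|\omega|\cap S\big)\le \dim S-k+\p(S)\qquad\text{for each singular stratum }S,
\end{equation}
and that the $(k+1)$-form $d\omega$ satisfy the corresponding inequality. This defines a complex $\Omega^*_{\p}(X)$. We obtain three results.
\begin{itemize}
\item[-] For every $X$ with smooth regular part and every $\p$, integration is an isomorphism from the cohomology of $\Omega^*_{\p}(X)$ onto \eqref{DR} (cf.\ Theorem \ref{Rham}). The complex and the isomorphism are natural. The singular strata and the charts need not be smooth.
\item[-] In these complexes the wedge product computes the cup product only after general position. However, every such $X$ carries complexes of forms $\cA_{\p}(X)$, with $\cA_{\p}\wedge\cA_{\q}\subset\cA_{\p+\q}$, for which integration is a multiplicative isomorphism (cf.\ Theorem \ref{mult}). So the theorems of \cite{S} and \cite{FM} quoted above extend to all these spaces. The complexes $\cA_{\p}(X)$ depend on choices.
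\item[-] The choices are unavoidable. Already for a stratification of $S^1\times S^2$, no algebra of forms invariant under the automorphisms satisfies the de Rham Theorem in perversity $\bar 0$ (cf.\ Theorem \ref{nogo}).
\end{itemize}
Thus an extra datum is needed for the product of forms, and only for that.

Inequality \eqref{intro} is the allowability condition of \cite{GM1}, applied to the support of $\omega$ as if $\omega$ were a chain of codimension $k$. Filtering classes by the dimension of their supports goes back to Zeeman and McCrory \cite{Mc}, and Habegger and Saper \cite{HS} related this filtration to intersection cohomology. Formula \eqref{dec} below is Deligne's \emph{d\'ecalage} \cite{D}, and it has the shape of the description by basic sets in \cite{GM1}. The proof of Theorem \ref{mult} resolves the constant sheaf by polynomial forms, in the manner of Sullivan \cite{Su}.

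We finish with the Poincar\'e Duality, which is again given by integrating a wedge product.

\section{Stratified spaces and dimension.}

This section fixes the class of spaces and collects the facts from dimension theory that will take the place of an unfolding.

\prg{Stratified pseudomanifolds.} A \emph{stratified pseudomanifold} of dimension $n$ is a second countable Hausdorff space with a filtration by closed subsets
$$X=X_n\supset X_{n-1}\supset\dots\supset X_{-1}=\emptyset$$
satisfying two conditions.
\begin{itemize}
\item[-] Each $X_d-X_{d-1}$ is a topological $d$-manifold or is empty. Its components are the \emph{strata}. Those with $d<n$ are \emph{singular}.
\item[-] Each point of a singular stratum of dimension $d$ has an open neighborhood, called a \emph{chart}, with a filtration preserving homeomorphism onto $\R^d\times cL$. Here $cL$ is the open cone on a non-empty compact stratified pseudomanifold $L$ of dimension $n-d-1$, the \emph{link}.
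\end{itemize}
Strata of codimension one are allowed. The space $X$ is locally compact and metrizable, and we fix a distance on it. We write $S\preceq S'$ if $S\subset\overline{S'}$. For a given $S$ there are finitely many such $S'$, and they are the strata which meet a chart along $S$ (see \cite[Chapter 2]{F2}).

We put $\Sigma=X_{n-1}$ and $M=X-\Sigma$. Our only further hypothesis is that \emph{$M$ is endowed with a smooth structure}. An \emph{isomorphism} is a filtration preserving homeomorphism which is a diffeomorphism between the regular parts. The unfoldable pseudomanifolds of \cite{S} are of this type, one connected component at a time.

\prg{Unfoldings.} An unfolding \cite[1.3]{S} is a map from a manifold onto $X$ which, over the charts of some atlas, has the form
$$\R^d\times\widetilde L\times{]-1,1[}\longrightarrow\R^d\times cL,$$
where $\widetilde L\to L$ is an unfolding of the link. In particular the changes of chart lift to diffeomorphisms. When the links are manifolds, it follows that $M$ is the interior of a manifold whose boundary is a smooth bundle over the singular strata, with the links as fibers.

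Topological examples with no such bundle are given in \cite[Theorem 8.1]{HTWW}. The following one has smooth strata and charts which are smooth on each stratum, as required in \cite{S}. It is not used in the proofs.

\begin{example}\label{K3}
Let $K$ be a K3 surface. The isometry $-1$ of $H^2(K;\Z)$ is induced by a smooth $h$-cobordism from $K$ to itself \cite{Kr}. Multiply it by $S^1$, apply the $s$-cobordism theorem, and pass to the infinite cyclic covering. This gives a diffeomorphism of $K\times\R$ which preserves each end and acts by $-1$ on $H^2$. It extends to the suspension of $K$. The mapping torus $X$ is a compact stratified pseudomanifold with two singular circles.

An unfolding of $X$ would give a smooth bundle over a circle, whose fiber $L$ is homotopy equivalent to $K$ and whose monodromy acts by $-1$ on $H^2(L)$. Since $b^+(L)=3$, the monodromy reverses the homology orientation. The Seiberg--Witten invariant of the spin structure of $L$ would then equal its opposite. But this invariant is odd \cite{MS}. So $X$ has no unfolding.
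\end{example}

\prg{Dimension.} We write $\dim$ for the covering dimension of separable metrizable spaces, with $\dim\emptyset=-\infty$. A negative upper bound on the dimension therefore means that the set is empty. We use the following classical theorems \cite[Chapter 1]{E}.
\begin{itemize}
\item[(D1)] A subspace of $Y$ has dimension at most $\dim Y$.
\item[(D2)] If $Y$ is a countable union of locally closed subsets of dimension $\le r$, then $\dim Y\le r$.
\item[(D3)] If $\dim Y\le d$ and $r\in\Z$, there is $D\subset Y$ with $\dim D\le r$ and $\dim(Y-D)\le d-r-1$.
\item[(D4)] Let $D\subset Y$ with $\dim D\le0$. If $C\subset O\subset Y$, with $C$ closed and $O$ open, there is an open set $W$ with $C\subset W\subset\overline W\subset O$ whose boundary misses $D$.
\end{itemize}
On a metrizable space $Y$, sheaf cohomology agrees with \v Cech cohomology and vanishes above $\dim Y$. Moreover every subspace $D\subset Y$ is \emph{taut}: its cohomology is the direct limit of the cohomology of its open neighborhoods \cite[II.4.11, II.5.10, II.5.12]{G}. Tautness extends to bounded below complexes by the hypercohomology spectral sequence.

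\begin{lemma}\label{van}
Let $\cG$ be a sheaf on a separable metrizable space $D$, whose stalks vanish outside a subset $E$. Then $H^m(D;\cG)=0$ for $m>\dim E$.
\end{lemma}
\begin{proof}
Represent a class by a \v Cech cocycle $c$ on a locally finite open covering $\{U_i\}$. Choose an open covering $\{V_i\}$ with $\overline{V_i}\subset U_i$. The union $C$ of the sets
$$\overline{V_{i_0}}\cap\dots\cap\overline{V_{i_m}}\cap\supp c_{i_0\dots i_m}$$
is closed and contained in $E$. On $\{V_i\}$ the cocycle takes values in the subsheaf of sections supported by $C$. This subsheaf vanishes off $C$, so its cohomology vanishes above $\dim C\le\dim E$.
\end{proof}

\begin{lemma}\label{base}
A topological $d$-manifold $S$ has a base $\{W_\alpha\}_{\alpha\ge1}$ of relatively compact open sets, with boundaries $E_\alpha$, such that $E_I=\bigcap_{\alpha\in I}E_\alpha$ has dimension at most $d-\#I$ for every finite set $I$. (We put $E_\emptyset=S$.)
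\end{lemma}
\begin{proof}
Take a countable base of relatively compact open sets, and enumerate the pairs $(B_\alpha,B'_\alpha)$ of its members with $\overline{B_\alpha}\subset B'_\alpha$. We choose the $W_\alpha$ successively, with $B_\alpha\subset W_\alpha\subset B'_\alpha$.

Suppose that $W_1,\dots,W_m$ are chosen. For $J\subset\{1,\dots,m\}$, let $P_J$ be $E_J$ minus the $E_\alpha$ with $\alpha\le m$ and $\alpha\notin J$. These locally closed sets partition $S$. By (D3) there is $D_J\subset P_J$ with $\dim D_J\le0$ and $\dim(P_J-D_J)\le d-\#J-1$. The union of the $D_J$ has dimension $\le0$ by (D2). By (D4) we can choose $W_{m+1}$ with boundary missing this union. For $I\subset\{1,\dots,m\}$, the set $E_{m+1}\cap E_I$ is the union of the $E_{m+1}\cap P_J$ with $J\supset I$. By (D2) it has dimension at most $d-\#I-1$.
\end{proof}

\section{Intersection homology.}

Coefficients are real. We recall the singular and the sheaf theoretic descriptions, and then prove two results on supports. This section does not use the smooth structure of $M$.

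\prg{Tame intersection homology.} A \emph{perversity} is any map $\p$ from the set of singular strata to $\Z$. A singular $k$-simplex $\sigma\colon\Delta\to X$ is \emph{$(\tp-\p)$-allowable} if, for each singular stratum $S$, the set $\sigma^{-1}(S)$ lies in the $(k-2-\p(S))$-skeleton of $\Delta$. For $U$ open in $X$, let
$$C^{\tp-\p}_*(U)\subset S_*(U)/S_*(U\cap\Sigma)$$
be the complex of chains $\xi$ such that $\xi$ and $\partial\xi$ are combinations of allowable simplices. Its homology $\IH^{\tp-\p}_*(U)$ is the \emph{tame intersection homology}. It is isomorphic to the relative homology of \cite{S}, and it is the usual intersection homology if $\p\ge\bar0$ (see \cite[Chapter 6]{F2} and \cite[\S1]{CST1}). We write
$$\IH^*_{\p}(U)=\Hom\big(\IH_*^{\tp-\p}(U),\R\big),$$
and similarly for pairs of open sets.

The same references give excision, the Mayer--Vietoris sequence, the product formula and the following local calculation. If $O\cong\R^d\times cL$ is a chart along $S$, then $\IH^*_{\p}(O-S)=\IH^*_{\p}(L)$ and
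\begin{equation}\label{cone}
\IH^j_{\p}(O)=\begin{cases}\IH^j_{\p}(O-S)&\text{if }j\le\p(S),\\ 0&\text{if }j>\p(S),\end{cases}
\end{equation}
the identification being the restriction. The space $\IH^*_{\p}(L)$ is finite dimensional and vanishes above $\dim L=\tp(S)+1$.

\prg{The Deligne sheaf.}\label{deligne} Let $\cP_{\p}$ be the sheafification of $U\mapsto\Hom(C_*^{\tp-\p}(U),\R)$. For every open set $U$ the natural map
\begin{equation}\label{hyper}
\IH^*_{\p}(U)\longrightarrow\HH^*(U;\cP_{\p})
\end{equation}
is an isomorphism \cite[\S4]{FM}. Orientations play no part here. Both sides satisfy Mayer--Vietoris and turn disjoint unions into products, and on a chart both equal the stalk cohomology at the center (see \cite[V.3]{Bo}), so the usual induction on the depth applies. By the five lemma, $\IH^*_{\p}(X,X-F)=\HH^*_F(X;\cP_{\p})$ for $F$ closed.

By \eqref{cone}, the complex $\cK=\cP_{\p}$ satisfies the Deligne axioms. In them, $x$ is any point of a singular stratum $S$, and $O$ runs over the charts containing $x$.
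\begin{itemize}
\item[(AX1)] $\cK$ is zero in negative degrees and $\cK|_M$ is a resolution of the constant sheaf $\R$.
\item[(AX2)] $\cH^j(\cK)_x=0$ for $j>\p(S)$.
\item[(AX3)] $\cH^j(\cK)_x\to\varinjlim_O\HH^j(O-S;\cK)$ is an isomorphism for $j\le\p(S)$.
\end{itemize}
Let $i_S$ be the inclusion of $S$. The sheaf $\cH^j(i_S^!\cP_{\p})$ is a local system of finite rank with stalk $\IH^j_{\p}(O,O-S)$. Hence
\begin{equation}\label{costalk}
\cH^j(i_S^!\cP_{\p})=0\qquad\text{for }j\le\p(S)+1 .
\end{equation}

The vanishing \eqref{costalk} holds for any complex satisfying the axioms. It implies that a morphism of the derived category, from a complex satisfying (AX2) to a complex satisfying the three axioms, extends uniquely across each singular stratum. This gives two standard facts \cite{GM2,F1,FM}.
\begin{itemize}
\item[-] A complex satisfying the axioms is isomorphic to $\cP_{\p}$, by a unique isomorphism which is the identity of $\R$ over $M$.
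\item[-] There is a unique morphism $\cP_{\p}\otimes\cP_{\q}\to\cP_{\p+\q}$ which is the multiplication of $\R$ over $M$.
\end{itemize}
The second one defines the \emph{cup product} $\IH^k_{\p}\otimes\IH^l_{\q}\to\IH^{k+l}_{\p+\q}$, with or without supports. It is identified with the singular cup product in \cite{FM}.

\prg{Allowable supports.} A closed subset $F\subset X$ is \emph{$k$-allowable} for $\p$ if
$$\dim(F\cap S)\le\dim S-k+\p(S)\qquad\text{for each singular stratum }S.$$
Let $\Phi_k$ be the family of these sets. It is stable under finite unions and passage to closed subsets, and $\Phi_{k}\subset\Phi_{k-1}$.

The first proposition says that a class of degree $k$ with support in $\Phi_k$ is determined on the regular part.

\begin{proposition}\label{remove}
Let $F\in\Phi_k$ and $Z=F\cap\Sigma$.
\begin{itemize}
\item[(a)] $\IH^j_{\p}(X,X-Z)=0$ for $j\le k+1$. Hence $\IH_k^{\tp-\p}(X-Z)\to\IH_k^{\tp-\p}(X)$ is an isomorphism.
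\item[(b)] The restriction $\IH^j_{\p}(X,X-F)\to H^j(M,M-F)$ is bijective for $j\le k$ and injective for $j=k+1$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) Filter $Z$ by the closed sets $Z\cap X_d$. By the exact sequences of cohomology with supports, it suffices to prove that
$$\HH^j_{Z\cap S}(S;i_S^!\cP_{\p})=0\qquad\text{for }j\le k+1$$
and each singular stratum $S$. These groups are the abutment of a spectral sequence with terms $H^a_{Z\cap S}(S;\mathcal L^b)$, where $\mathcal L^b=\cH^b(i_S^!\cP_{\p})$. By Poincar\'e--Alexander duality on $S$, such a term is dual to a compactly supported cohomology group of $Z\cap S$, with local coefficients, in degree $\dim S-a$. So it vanishes unless
$$a\ge\dim S-\dim(Z\cap S)\ge k-\p(S).$$
By \eqref{costalk} it also vanishes unless $b\ge\p(S)+2$. Every non-zero term thus has $a+b\ge k+2$. The assertion on homology follows by duality of vector spaces.

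(b) The open sets $M$ and $X-F$ cover $X-Z$. So excision gives $\IH^j_{\p}(X-Z,X-F)=H^j(M,M-F)$. Now use (a) and the exact sequence of the triple $(X,X-Z,X-F)$.
\end{proof}

The second proposition says that every class has such a support. The set $T$ will be needed only for products.

\begin{proposition}\label{efface}
Let $a\in\IH^k_{\p}(X)$ and let $T\subset X$ be closed. There is $F\in\Phi_k$ such that $a$ vanishes on $X-F$ and, for each singular stratum $S$,
$$\dim(F\cap T\cap S)\le\dim(T\cap S)-k+\p(S).$$
\end{proposition}
\begin{proof}
Call \emph{pieces} of a singular stratum $S$ the locally closed sets $S\cap T$ and $S-T$. By (D3), each piece $P$ of $S$ contains a subset $D_P$ with
$$\dim D_P\le k-1-\p(S),\qquad \dim(P-D_P)\le\dim P-k+\p(S).$$
Let $D\subset\Sigma$ be the union of all the $D_P$.

We claim that $\HH^k(D;\cP_{\p})=0$. Fix $j$. By (AX2), the stalks of $\cH^j(\cP_{\p})|_D$ vanish outside the union $E$ of those $D_P$ which lie in strata with $\p(S)\ge j$. Each of these $D_P$ is locally closed in $E$ and has dimension at most $k-1-j$. So $\dim E\le k-1-j$ by (D2), and Lemma \ref{van} gives $H^{k-j}(D;\cH^j(\cP_{\p}))=0$. The claim follows from the hypercohomology spectral sequence.

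Since $D$ is taut, $a$ vanishes on some open neighborhood $N$ of $D$ in $X$. Put $F=X-N$. Then $F\cap P\subset P-D_P$ for each piece $P$. The required inequalities follow from (D1) and (D2).
\end{proof}

\section{Intersection cohomology.}

We now bring in differential forms and prove the de Rham Theorem.

\prg{Perverse forms.} For $\omega\in\Omega^k(M)$, let $|\omega|$ be the closure in $X$ of the set where $\omega\ne0$. The \emph{perverse degree} of $\omega$ along a singular stratum $S$ is
$$\|\omega\|_S=k-\dim S+\dim\big(|\omega|\cap S\big).$$
We define
$$\Omega^*_{\p}(X)=\big\{\omega\in\Omega^*(M)\ /\ \max(\|\omega\|_S,\|d\omega\|_S)\le\p(S)\text{ for each singular stratum }S\big\}.$$
Equivalently, $\omega\in\Omega^k_{\p}(X)$ if $|\omega|\in\Phi_k$ and $|d\omega|\in\Phi_{k+1}$. This is a subcomplex of $\Omega^*(M)$. It is preserved by restriction to open subsets and by isomorphisms. No condition of growth or smoothness is imposed near $\Sigma$.

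For instance, let $u$ be the first coordinate of $\R\times cL$ and let $r$ be the radius. Let $\psi$ be a smooth function equal to $0$ on $]-\infty,-1]$ and to $1$ on $[1,\infty[$. Along $\R\times\{\text{vertex}\}$, the form $d(\psi(u/r))$ has perverse degree $0$, whereas $du$ has perverse degree $1$. So our complex neither contains nor is contained in the complex of liftable forms.

We shall use the classical de Rham theorem with supports. Let $\Phi$ be a family of closed subsets of $X$, stable under finite unions and passage to closed subsets. Suppose that membership of $F$ in $\Phi$ depends only on $F\cap\Sigma$. Then the sets $F\cap M$ form a paracompactifying family on $M$. Indeed, the closed set
$$\{x\in X\ /\ 2\operatorname{dist}(x,F)\le\operatorname{dist}(x,\Sigma)\}$$
is a neighborhood of $F\cap M$, and it has the same trace on $\Sigma$ as $F$. So the complex $\Omega^*_\Phi$ of forms with $|\omega|\in\Phi$ satisfies
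\begin{equation}\label{classical}
H^j(\Omega_\Phi)\cong\varinjlim_{F\in\Phi}H^j(M,M-F),
\end{equation}
by integration on smooth chains \cite[Chapter III]{Br}.

\prg{Integration.} Let $\omega\in\Omega^k_{\p}(X)$ be closed, and put $F=|\omega|$ and $Z=F\cap\Sigma$. A tame $k$-cycle $\xi$ of $X-Z$ has its ordinary boundary in $\Sigma-Z\subset X-F$. It therefore defines a class in
$$H_k(X-Z,X-F)\cong H_k(M,M-F).$$
We write $\int_\xi\omega$ for the integral of $\omega$ on this class. Suppose that $\xi=\sum\lambda_i\sigma_i$, with each $\sigma_i$ smooth on $\sigma_i^{-1}(M)$. Then subdivision shows that
$$\int_\xi\omega=\sum\lambda_i\int_{\sigma_i^{-1}(M)}\sigma_i^*\omega ,$$
and the forms on the right have compact support. By Proposition \ref{remove}(a), every class of $\IH_k^{\tp-\p}(X)$ is represented by a cycle of $X-Z$.

\begin{theorem}\label{Rham}
Let $X$ be a stratified pseudomanifold with smooth regular part, and let $\p$ be any perversity. The number $\int_\xi\omega$ depends only on the classes of $\omega$ and $\xi$, and defines an isomorphism
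$$\int\colon H^*\big(\Omega_{\p}(X)\big)\longrightarrow\Hom\big(\IH^{\tp-\p}_*(X),\R\big).$$
It is natural with respect to open inclusions and isomorphisms.
\end{theorem}
\begin{proof}
Fix a degree $k$. For $m=k-1$ and $m=k$, put
$$J_m=\varinjlim_{F\in\Phi_m}\IH^k_{\p}(X,X-F).$$

\step{First}{reduction to supports.} The $k$-cocycles of $\Omega_{\p}(X)$ are those of $\Omega_{\Phi_k}$. Such a cocycle is a coboundary in $\Omega_{\p}(X)$ exactly when it has a primitive in $\Omega_{\Phi_{k-1}}$. Hence
\begin{equation}\label{dec}
H^k\big(\Omega_{\p}(X)\big)=\im\big(H^k(\Omega_{\Phi_k})\to H^k(\Omega_{\Phi_{k-1}})\big).
\end{equation}
By \eqref{classical} and Proposition \ref{remove}(b), restriction to $M$ gives an isomorphism $J_k\to H^k(\Omega_{\Phi_k})$ and an injection $J_{k-1}\to H^k(\Omega_{\Phi_{k-1}})$. They are compatible, so \eqref{dec} is identified with $\im(J_k\to J_{k-1})$. Forgetting supports, we get a linear map
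$$\Theta\colon H^k\big(\Omega_{\p}(X)\big)\longrightarrow\IH^k_{\p}(X).$$
It has the following description.
\begin{quote}
$(*)$\quad If $\omega$ is closed and $|\omega|\subset F\in\Phi_k$, a unique class $a\in\IH^k_{\p}(X,X-F)$ restricts to the class of $\omega$ in $H^k(M,M-F)$. The image of $a$ in $\IH^k_{\p}(X)$ is $\Theta[\omega]$.
\end{quote}

\step{Second}{$\Theta$ is bijective.} By Proposition \ref{efface}, the map $J_k\to\IH^k_{\p}(X)$ is onto. So $\Theta$ is onto.

Let $F\in\Phi_k$, and let $a\in\IH^k_{\p}(X,X-F)$ have zero image in $\IH^k_{\p}(X)$. Then $a=\delta c$ with $c\in\IH^{k-1}_{\p}(X-F)$. Apply Proposition \ref{efface} to $c$, in the pseudomanifold $X-F$. We get a $(k-1)$-allowable closed subset $F'$ of $X-F$ outside which $c$ vanishes. The set $F''=F\cup F'$ is closed in $X$, and it belongs to $\Phi_{k-1}$ by (D2). The image of $a$ in $\IH^k_{\p}(X,X-F'')$ is $\delta(c|_{X-F''})=0$. So $a$ vanishes in $J_{k-1}$, and $\Theta$ is injective.

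\step{Third}{$\Theta$ is integration.} Take $F=|\omega|$ in $(*)$, and let $\xi$ be a tame cycle of $X-Z$. The value of $\Theta[\omega]$ on $\xi$ is the value of $a$ on the class of $\xi$ in $\IH_k^{\tp-\p}(X-Z,X-F)$. By excision this group is $H_k(M,M-F)$, and on it $a$ is the integral of $\omega$. Thus $\Theta[\omega]([\xi])=\int_\xi\omega$. Naturality follows from this formula.
\end{proof}

\begin{remark}
The theorem in the direction from homology to cohomology extends too, under the same normality hypothesis as in \cite{S}. Suppose that the links are connected. The proof of \cite[Corollary 3.2.5]{S} shows, without using the unfolding, that the usual intersection homology does not change when a perversity $\q$ is replaced by $\min(\q,\tp)$. By Theorem \ref{Rham}, its dual is the cohomology of $\Omega^*_{\max(\bar0,\tp-\q)}(X)$.
\end{remark}

\section{Products.}

Two allowable supports may meet in a set which is too large. So the complexes $\Omega^*_{\p}(X)$ are not closed under the wedge product. We show that general position repairs this in cohomology, that choices repair it at the level of forms, and that nothing natural does.

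\prg{General position.} Forms behave here as the cycles of \cite{GM1} do.

\begin{proposition}\label{general}
Let $\omega\in\Omega^k_{\p}(X)$ be closed. Each class of $\IH^l_{\q}(X)$ is represented by a closed form $\eta\in\Omega^l_{\q}(X)$ such that $|\omega|\cap|\eta|$ is $(k+l)$-allowable for $\p+\q$. For any such $\eta$, the form $\omega\wedge\eta$ belongs to $\Omega^{k+l}_{\p+\q}(X)$ and represents the cup product of the two classes.
\end{proposition}
\begin{proof}
Proposition \ref{efface}, with $T=|\omega|$, gives a support $F$ for the class. Apply \eqref{classical} to the family of closed sets whose trace on $\Sigma$ lies in $F$. With $(*)$, this gives a representative $\eta$ such that $|\eta|\cap\Sigma\subset F$. Then
$$\dim(|\omega|\cap|\eta|\cap S)\le\dim(|\omega|\cap S)-l+\q(S)\le\dim S-k-l+\p(S)+\q(S).$$
Now let $a$ and $b$ be the classes given by $(*)$, with supports $|\omega|$ and $|\eta|$. Their cup product has support $|\omega|\cap|\eta|$, and it restricts on $M$ to the class of $\omega\wedge\eta$. We conclude by $(*)$ again.
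\end{proof}

\prg{Complexes closed under products.} As for liftable forms, we shall impose no condition along the strata where $\p(S)>\tp(S)$. So we put
$$\hat p(S)=\begin{cases}\p(S)&\text{if }\p(S)\le\tp(S),\\ \max(\p(S),n)&\text{otherwise.}\end{cases}$$
The cohomology of a link vanishes above $\tp(S)+1$. Hence the natural map $\cP_{\p}\to\cP_{\hat p}$ is a quasi-isomorphism, and $\IH^*_{\p}(X)=\IH^*_{\hat p}(X)$.

\begin{theorem}\label{mult}
Let $X$ be a stratified pseudomanifold with smooth regular part. There are complexes of soft sheaves $\cA_{\p}$ on $X$, one for each perversity, which are subcomplexes of $U\mapsto\Omega^*(U\cap M)$ and have the following properties.
\begin{itemize}
\item[(a)] $\cA_{\p}|_M$ is the full de Rham complex, $1\in\cA_{\bar0}(X)$, $\cA_{\p}\subset\cA_{\q}$ if $\p\le\q$, and
$$\cA_{\p}\wedge\cA_{\q}\subset\cA_{\p+\q}.$$
\item[(b)] $\cA_{\p}(X)\subset\Omega^*_{\hat p}(X)$, and integration is an isomorphism $H^*(\cA_{\p}(X))\to\IH^*_{\p}(X)$.
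\item[(c)] These isomorphisms take the wedge product to the cup product.
\end{itemize}
\end{theorem}

The idea is to multiply truncated forms by polynomial forms in step functions along a stratum. The step functions are chosen so generic that no relation appears.

\begin{proof}
We construct the sheaves on $X-X_d$ by decreasing induction on $d$, starting with the de Rham complex on $M$. At each stage we require (a), softness, and the following conditions.
\begin{itemize}
\item[(i)] $\cA_{\p}$ satisfies (AX1)--(AX3) for $\p$.
\item[(ii)] Every section $\omega$ of $\cA_{\p}$ satisfies $\|\omega\|_S\le\hat p(S)$ for each singular stratum $S$.
\item[(iii)] The stalks of $\cA_{\p}$ on $S$ depend only on the values of $\p$ on the strata $S'\succeq S$.
\end{itemize}
Suppose this is done on $V=X-X_d$, and let $\iota\colon V\to X-X_{d-1}$ be the inclusion. The strata of dimension $d$ are open and closed in $X_d-X_{d-1}$, so they can be treated separately. Let $S$ be one of them, and put $\cF_{\p}=(\iota_*\cA_{\p})|_S$.

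We shall choose subcomplexes $\cE_{\p}\subset\cF_{\p}$. The extension of $\cA_{\p}$ will consist of the sections of $\iota_*\cA_{\p}$ whose germs along $S$ lie in $\cE_{\p}$. Its restriction to $S$ is then $\cE_{\p}$.

\step{First}{a countable model of $\cF_{\p}$.} Choose a countable family $\cO=\{O_1,O_2,\dots\}$ of charts along $S$ which contains a neighborhood base of each point of $S$. By (iii), the complexes $\cA_{\p}(O-S)$, for $O\in\cO$, depend only on the values of $\p$ on the finitely many strata $S'\succ S$. In this step we index them by these values, so there are countably many. By (i) and softness, their cohomology is that of the link, and so is finite dimensional.

There are subcomplexes $G_{\p}(O)\subset\cA_{\p}(O-S)$, of at most countable dimension, such that
\begin{itemize}
\item[-] each of these inclusions is a quasi-isomorphism;
\item[-] $1\in G_{\bar0}(O)$, and the family is stable under restrictions between members of $\cO$, under products, and under the inclusions given by $\p\le\q$.
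\end{itemize}
To obtain them, start with $1$ and with representatives of bases of the cohomology. Close the family under $d$ and under the operations just listed. Then add, for each $\p$ and $O$, primitives of a basis of the elements already present which are exact in $\cA_{\p}(O-S)$. Repeat these two operations countably many times and take the union.

Let $\cG_{\p}\subset\cF_{\p}$ be the subsheaf formed by the germs of elements of the $G_{\p}(O)$. Its stalk at $x$ is $\varinjlim_{O\ni x}G_{\p}(O)$, so the inclusion is a quasi-isomorphism. Let $\cG$ and $G(O)$ be the directed unions over all $\p$.

\step{Second}{step functions.} Take the base $\{W_\alpha\}$ of $S$ given by Lemma \ref{base}. The sets $W_\alpha$ and $S-\overline{W_\alpha}$ are disjoint and closed in the metrizable space $X-X_{d-1}-E_\alpha$. So they have disjoint closed neighborhoods there. Since $\cA_{\bar0}$ is soft on $V$, there is a function $f_\alpha\in\cA^0_{\bar0}(V)$ such that
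\begin{equation}\label{stepf}
f_\alpha=1\ \text{ near }W_\alpha,\qquad f_\alpha=0\ \text{ near }S-\overline{W_\alpha}.
\end{equation}
For a finite set $I$ of indices, let $\Lambda_I$ be the algebra of polynomial differential forms in variables $t_\alpha$, $\alpha\in I$. For $x\in S$, put $I_x=\{\alpha\ /\ x\in E_\alpha\}$. This set has at most $d$ elements. The substitution $t_\alpha\mapsto f_\alpha$, followed by the wedge product, gives a map of complexes
\begin{equation}\label{subst}
\Lambda_{I_x}\otimes\cG_x\longrightarrow\{\text{germs at $x$ of forms on }M\}.
\end{equation}

\step{Third}{the $f_\alpha$ can be chosen so that \eqref{subst} is injective in degrees $\le n$, for all $x\in S$.} Let $Q\subset X$ be open. Consider a non-zero element of degree at most $n$,
$$z=\sum_{\mu,J}t^\mu\,dt_J\otimes c_{\mu,J}\in\Lambda_I\otimes\Omega^*(Q\cap M).$$
A \emph{test} consists of a point $m\in Q\cap M$ and of pairs $(a_\alpha,\zeta_\alpha)\in\R\times T^*_mM$ for $\alpha\in I$. The value of $z$ on this test is $\sum a^\mu\,\zeta_J\wedge c_{\mu,J}(m)$.

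Suppose that $z$ vanishes on all tests at $m$. Separating the monomials in the $a_\alpha$, and rescaling each $\zeta_\alpha$, we get $\zeta_J\wedge c_{\mu,J}(m)=0$ for all $\mu$, $J$ and all choices of covectors. Since $\#J+\deg c_{\mu,J}\le n=\dim M$, this forces $c_{\mu,J}(m)=0$. So $z$ is non-zero on some test at each point of a non-empty open set. By induction on the dimension, we conclude that any finite dimensional space of elements of degree $\le n$ is \emph{detected} by finitely many tests: only $0$ vanishes on all of them. The points of these tests can be taken distinct and outside any given finite set.

Write each $G(O_s)$ as an increasing union of finite dimensional graded subspaces $G_{s,\nu}$. For $\nu=1,2,\dots$ do the following.
\begin{itemize}
\item[-] For each non-empty $I\subset\{1,\dots,\nu\}$, cover the compact set $E_I$ by finitely many open balls $Q$ of $X$, of radius $1/\nu$ and centered on $E_I$.
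\item[-] For each such $I$ and $Q$, and each $s\le\nu$ with $Q\subset O_s$, consider the elements of $\Lambda_I\otimes(G_{s,\nu}|_Q)$ of degree $\le n$ and of polynomial degree $\le\nu$. Choose finitely many tests detecting them, at distinct points not used before.
\end{itemize}

Fix $\alpha$. Finitely many tests of stage $\nu$ involve $\alpha$, and their points lie within $1/\nu$ of $E_\alpha$. So the points of all the tests involving $\alpha$ accumulate only on $E_\alpha$. Surround them by disjoint compact balls of $M$ with diameters tending to $0$. Modify $f_\alpha$ inside these balls so that
$$f_\alpha(m)=a_\alpha,\qquad df_\alpha(m)=\zeta_\alpha$$
for each such test. The union of the balls is closed in $X-E_\alpha$. Hence $f_\alpha$ is still a section of $\cA_{\bar0}$ over $V$, and \eqref{stepf} still holds.

Now let $z$, of degree $\le n$, lie in the kernel of \eqref{subst}. If $I_x=\emptyset$ then $z=0$. Otherwise represent $z$ in $\Lambda_{I_x}\otimes G(O_s)$, with $x\in O_s$. For $\nu$ large, one of the balls $Q$ covering $E_{I_x}$ contains $x$, lies in $O_s$, and lies in the neighborhood of $x$ where the image of $z$ vanishes. Moreover $z|_Q$ belongs to the space detected at stage $\nu$. Its values on the tests are values of its image, so they are zero. Hence $z|_Q=0$, and the germ $z$ is zero.

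\step{Fourth}{the extension.} Let $\cB\subset\cF_{\bar0}$ be the sheaf of algebras generated by $1$, the $f_\alpha$ and the $df_\alpha$. By \eqref{stepf}, its stalk at $x$ is the image of $\Lambda_{I_x}$. Define
$$\cE_{\p}=\begin{cases}\cB\wedge\tau_{\le\p(S)}\,\cG_{\p}&\text{if }\p(S)\le\tp(S),\\ \cF_{\p}&\text{if }\p(S)>\tp(S).\end{cases}$$
Here $\tau_{\le p}$ keeps all elements of degree $<p$ and the cocycles of degree $p$, and $\wedge$ denotes sums of products. Note that $\cE_{\p}=0$ if $\p(S)<0$. Condition (iii) is clear. We check the others.

\smallskip
\emph{Property (a).} Only the product needs comment. If $\p(S)$ or $\q(S)$ is negative, the product is zero. Suppose both are non-negative. If $\p(S)+\q(S)>\tp(S)$, the product lies in $\cF_{\p+\q}=\cE_{\p+\q}$. Otherwise both values are at most $\tp(S)$, and we use $\tau_{\le p}\cG_{\p}\wedge\tau_{\le q}\cG_{\q}\subset\tau_{\le p+q}\cG_{\p+\q}$.

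\smallskip
\emph{Softness.} Let $C\subset S$ be compact and let $N$ be a neighborhood of $C$ in $S$. Cover $C$ by finitely many $W_\alpha$ with closures in $N$. The section $1-\prod(1-f_\alpha)$ of $\cB^0$ equals $1$ near $C$ and has compact support in $N$. So every $\cB^0$-module is c-soft, and in particular $\cE_{\p}$ is. The new sheaf $\cA_{\p}$ is an extension of $\cE_{\p}$ by the c-soft sheaf $\iota_!\cA_{\p}$. Hence it is c-soft, and therefore soft, since our spaces are locally compact and $\sigma$-compact.

\smallskip
\emph{Condition (i).} By softness on $V$, the target of the map in (AX3) is $\cH^j(\cF_{\p})_x$. If $\p(S)>\tp(S)$, the axioms hold because this group vanishes for $j>\tp(S)+1$. If $\p(S)\le\tp(S)$, the complex $\Lambda_{I_x}\otimes\tau_{\le\p(S)}\cG_{\p,x}$ lies in degrees at most $d+\tp(S)=n-2$. By the Third Step it is isomorphic to $\cE_{\p,x}$. The cohomology of $\Lambda_{I_x}$ is $\R$, in degree $0$. So the inclusion $\tau_{\le\p(S)}\cG_{\p,x}\subset\cE_{\p,x}$ is a quasi-isomorphism. With the First Step, this gives (AX2) and (AX3).

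\smallskip
\emph{Condition (ii).} There is nothing to prove if $\p(S)>\tp(S)$. Otherwise, a germ of degree $k$ of $\cE_{\p}$ is a finite sum of terms $P(f)\,df_J\wedge c$, with $P$ a polynomial and $\#J\ge k-\p(S)$. By \eqref{stepf}, the closed support of such a term meets $S$ inside $E_J$, and $\dim E_J\le d-k+\p(S)$. We conclude by (D2).

\step{Fifth}{proof of (b) and (c).} The induction gives sheaves on all of $X$, and (ii) gives the inclusion in (b). By (i) and \ref{deligne} there is an isomorphism $\cA_{\p}\cong\cP_{\p}\cong\cP_{\hat p}$ which is the de Rham isomorphism over $M$. By softness and \eqref{hyper}, it induces an isomorphism $H^*(\cA_{\p}(X))\cong\IH^*_{\p}(X)$.

A closed $\omega\in\cA^k_{\p}(X)$ defines a class in $\HH^k_{|\omega|}(X;\cA_{\p})=\IH^k_{\hat p}(X,X-|\omega|)$, and this class restricts on $M$ to the class of $\omega$. By $(*)$, our isomorphism is therefore integration.

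Finally, the wedge product is a morphism $\cA_{\p}\otimes\cA_{\q}\to\cA_{\p+\q}$ which is the multiplication of $\R$ over $M$. By the uniqueness recalled in \ref{deligne}, it induces the cup product.
\end{proof}

\prg{The choices are necessary.} Let $X=S^1\times S^2$, with the two circles $S^1\times\{\text{pole}\}$ as singular strata. This pseudomanifold is unfoldable. Its regular part is $M=S^1\times S^1\times\R$, with coordinates $(\theta,\varphi,r)$. Here $\theta$ is the coordinate of the first factor of $X$, and the poles are at $r=\pm\infty$. Since $X$ is normal, $\IH_*^{\tp}(X)=H_*(X)$.

\begin{theorem}\label{nogo}
For this $X$, no subcomplex $A\subset\Omega^*(M)$ has all three of the following properties.
\begin{itemize}
\item[(a)] $A$ is closed under the wedge product.
\item[(b)] $A$ is invariant under the homeomorphisms of $X$ which restrict to a diffeomorphism of each stratum.
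\item[(c)] There is an isomorphism $H^*(A)\cong\Hom(\IH_*^{\tp}(X),\R)$ which is given, on the smooth cycles of $M$, by integration.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose that $A$ exists, and call \emph{automorphisms} the maps in (b). The group $H_1(X)$ is generated by a $\theta$-circle of $M$, and the torus $\{r=0\}$ bounds in $X$. So (c) has the following consequences.
\begin{itemize}
\item[-] $A$ contains the constants, and a closed $1$-form $\omega$ with non-zero integral on the $\theta$-circles.
\item[-] If $h$ is a smooth function on $M$ and $dh\in A$, then $h\in A$. Indeed $dh$ represents $0$ in $H^1(A)$.
\item[-] Every closed $2$-form of $A$ has zero integral on the torus $\{r=0\}$.
\end{itemize}
We shall contradict the last statement. Say that an open set $W\subset M$ is \emph{full} if $A$ contains every $1$-form whose support in $M$ lies in $W$. Automorphisms preserve fullness. By partitions of unity, finite unions of full sets are full.

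\step{First}{we may assume that $\omega\ne0$ at the points $m_i=(0,0,2i)$, $i\in\Z$.} The form $\omega$ is non-zero somewhere on each $\theta$-circle. By compactness of $S^1$, we find points $(\theta_i,0,r_i)$, $i\in\Z$, at which $\omega\ne0$, such that $r_i$ increases from $-\infty$ to $+\infty$ and $\theta_i$ converges at each end. Choose an increasing diffeomorphism $v$ of $\R$ with $v(2i)=r_i$. Choose a smooth map $u\colon\R\to S^1$, with limits at $\pm\infty$, such that $u(2i)=\theta_i$. The map $(\theta,\varphi,r)\mapsto(\theta+u(r),\varphi,v(r))$ extends to an automorphism. We replace $\omega$ by its pull-back.

\step{Second}{some neighborhood of $\{m_i\}$ is full.} For each $i$, choose affine coordinates $y_1,y_2,y_3$ near $m_i$ such that no $dy_s$ is proportional to $\omega(m_i)$. There are constant vector fields $v_s$ with $dy_s(v_s)=0$ and $\omega(v_s)>0$ on a small closed ball $\overline{B_i}$ centered at $m_i$. We take the balls disjoint, with radii tending to $0$ as $|i|\to\infty$. Write $\omega=df_i$ on $B_i$.

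Fix $s$. Let $h=\sum h_i$, where $h_i\in C^\infty_c(B_i)$ satisfies $|v_sh_i|<v_sf_i$. On each chord of $B_i$ parallel to $v_s$, the functions $f_i$ and $f_i+h_i$ have positive derivative, and they agree near the ends. So $f_i+h_i=f_i\circ g_i$, for a compactly supported diffeomorphism $g_i$ of $B_i$ which preserves these chords. Since the radii tend to $0$, the $g_i$ together extend by the identity to an automorphism $g$. We have $g^*\omega-\omega=dh$. Hence $dh\in A$, and so $h\in A$.

Given any $\chi_i\in C^\infty_c(B_i)$, this applies to the two functions
$$h'=\sum_i\varepsilon_i\chi_i\cos(y_s/\varepsilon_i^2),\qquad h''=\sum_i\varepsilon_i\chi_i\sin(y_s/\varepsilon_i^2),$$
provided that each $\varepsilon_i>0$ is small enough, because $v_sy_s=0$. By (a), the complex $A$ contains
$$h'\,dh''-h''\,dh'=\sum_i\chi_i^2\,dy_s .$$
Every function in $C_c^\infty(B_i)$ is a difference of two squares of such functions. Letting $s=1,2,3$, we see that $\bigcup B_i$ is full.

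\step{Third}{conclusion.} Every increasing diffeomorphism of the coordinate $r$ extends to an automorphism. One of them carries $\bigcup B_i$ to an open set containing all the segments $\{(0,0)\}\times[2i-\frac12,2i+\frac12]$. The union $W$ of this set and its translate by $1$ in $r$ is a full neighborhood of the line $\ell=\{\theta=\varphi=0\}$.

Let $\tau$ be a Thom form of $\ell$ with support in $W$. It is a closed $2$-form with integral $\pm1$ on the torus $\{r=0\}$. Let $\chi$ be a function with support in $W$, equal to $1$ on the support of $\tau$. Expanding $\tau$ in the coframe $(d\theta,d\varphi,dr)$ and multiplying by $\chi$, we write $\tau$ as a sum of three products of $1$-forms supported in $W$. Hence $\tau\in A$, which is the contradiction.
\end{proof}

\prg{Poincar\'e Duality.} Suppose that $X$ is compact and that $M$ is oriented. It is known that the cup product, followed by evaluation on the fundamental class, is a perfect pairing between $\IH^k_{\p}(X)$ and $\IH^{n-k}_{\tp-\p}(X)$ (see \cite[Chapter 8]{F2} and \cite{FM}).

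A closed set which is $n$-allowable for $\tp$ misses $\Sigma$, because $\dim S-n+\tp(S)=-2$. So an $n$-form of $\Omega^*_{\tp}(X)$ has compact support in $M$, and its integral on the fundamental class is its integral over $M$. By Proposition \ref{general} and Theorem \ref{mult}, the perfect pairing is therefore
$$([\omega],[\eta])\longmapsto\int_M\omega\wedge\eta .$$
This holds for closed forms $\omega\in\Omega^k_{\p}(X)$ and $\eta\in\Omega^{n-k}_{\tp-\p}(X)$ with $|\omega|\cap|\eta|\cap\Sigma=\emptyset$, which can always be arranged. It also holds for all closed forms $\omega\in\cA^k_{\p}(X)$ and $\eta\in\cA^{n-k}_{\tp-\p}(X)$.

\end{document}
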